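\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{openproblem}[proposition]{Open problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[The Sobolev inequality for radial nonlocal gradients]
{A characterization of the Sobolev inequality for radial nonlocal gradients}
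\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all radial kernels whose nonlocal gradient satisfies the $L^1$
Sobolev inequality in dimension $d\ge3$. No sign, monotonicity, smoothness or
homogeneity is assumed. The inequality holds if and only if it holds for radial
functions, and if and only if functions can be recovered from their nonlocal
gradient through a kernel in a suitable Besov space. It then implies the Sobolev
inequalities for all subcritical exponents $p>1$ and for all elliptic canceling
systems. The characterization extends to rearrangement-invariant targets and
becomes an explicit condition on balls for monotone kernels.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $0<s<1$. Schikorra, Spector and Van~Schaftingen~\cite{SSVS}
proved that the Riesz fractional gradient
\[
\nabla^s u(x)=\int_{\R^d}(u(x)-u(y))\frac{x-y}{|x-y|^{d+s+1}}\dif y
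\]
satisfies
\begin{equation}\label{eqRiesz}
\norm{u}_{L^{\frac d{d-s}}}\le C\norm{\nabla^su}_{L^1}
\quad\text{for every $u\in C_c^\infty(\R^d)$.}
\end{equation}
This is the endpoint of the inequalities of Shieh and Spector~\cite{SS} for
$p>1$, and Spector~\cite{Spector} refined it on the Lorentz scale. In models from
continuum mechanics the homogeneous kernel is replaced by a general radial one.
We are interested in knowing exactly which kernels retain \eqref{eqRiesz}.

\begin{definition}\label{defKernel}
A \emph{radial kernel} is a real radial function
$g\in L^1_{\mathrm{loc}}(\R^d\setminus\{0\})$ whose distributional gradient in
$\R^d\setminus\{0\}$ is a measure such that
\begin{equation}\label{eqIntegrability}
\int_{\R^d\setminus\{0\}}\min\{1,|z|\}\,|\nabla g|(\mathrm{d}z)<\infty.
\end{equation}
The associated \emph{nonlocal gradient} is
\[
\G u(x)=\int_{\R^d\setminus\{0\}}(u(x-z)-u(x))\,\nabla g(\mathrm{d}z).
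\]
\end{definition}

Condition \eqref{eqIntegrability} only serves to make $\G$ well defined. The
kernel $|z|^{-(d-1+s)}$ gives a multiple of $\nabla^s$.

The Sobolev inequalities known for such operators come with structural
assumptions on the kernel. For $p>1$, Bellido, Cueto and
Mora-Corral~\cite{BCMC} treated the truncated Riesz kernel, and Bellido,
Mora-Corral and Sch\"onberger~\cite{BMCS} treated nonnegative kernels with
monotonicity and derivative bounds of all orders; see also \cite{HKM}. Buccheri
and Ponce~\cite{BP} reached $p=1$, in dimension $d\ge3$, for smooth kernels that
are exact powers near the origin, are exact powers or zero near infinity, and
for which $\rho^{d-1}g(\rho)$ is non-increasing and convex. Their strategy is to
construct a vector field $V$ with $u=V*\G u$ and to estimate $V$ pointwise. They
ask which conditions on $\G$ allow such a representation formula, and what it
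yields. We show that, at the endpoint $p=1$, the Sobolev inequality is
\emph{equivalent} to a representation formula with a precise size condition on
$V$.

To state the result, we use that $\G$ is a Fourier multiplier. There is a
continuous function $\lambda\colon(0,\infty)\to\R$, the \emph{symbol} of $\G$,
such that
\begin{equation}\label{eqSymbol}
\widehat{\G u}(\xi)=2\pi i\,\lambda(|\xi|)\,\xi\,\widehat u(\xi),
\end{equation}
see Section~\ref{sectionZeros}. For summable $g$ one has
$\lambda(|\xi|)=\widehat g(\xi)$. Fix a nonnegative function
$\varphi\in C_c^\infty(1/2,2)$, equal to $1$ in $[7/8,9/8]$, with
$\sum_{j\in\Z}\varphi(2^{-j}\rho)=1$ for every $\rho>0$. Let $\Delta_j$ be the
multiplier $\varphi(2^{-j}|\xi|)$. When $\lambda$ has no zeros, define the vector
fields $V_j$ by
\[
\widehat{V_j}(\xi)=\frac{\varphi(2^{-j}|\xi|)}{\lambda(|\xi|)}\,
\frac{\xi}{2\pi i|\xi|^2}.
\]
Then $\Delta_ju=V_j*\G u$, so that
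\begin{equation}\label{eqRepresentation}
u=\sum_{j\in\Z}V_j*\G u.
\end{equation}

We also consider systems. A first order operator $A(D)=\sum_lA_l\partial_l$, with
real $M\times N$ matrices $A_l$, is \emph{elliptic} if $A(\xi)=\sum_l\xi_lA_l$ is
injective for every $\xi\ne0$. Following Van~Schaftingen~\cite{VS}, it is
\emph{canceling} if $\bigcap_{\xi\ne0}A(\xi)\R^N=\{0\}$. The gradient and the
symmetric gradient in dimension $d\ge2$, and the pair
$(\operatorname{div},\operatorname{curl})$ in dimension $d\ge3$, are elliptic and
canceling. We write $A(\G)=\sum_lA_l\G_l$, where $\G_l$ is the $l$th component of
$\G$.

\begin{theorem}\label{theoremMain}
Let $d\ge3$, $0<s<1$ and $X=L^{\frac d{d-s}}(\R^d)$. For every radial kernel $g$,
the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item there exists $C>0$ such that, for every $u\in C_c^\infty(\R^d)$,
\begin{equation}\label{eqSobolev}
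\norm{u}_X\le C\norm{\G u}_{L^1};
\end{equation}
\item there exists $C>0$ such that \eqref{eqSobolev} holds for every
\emph{radial} $u\in C_c^\infty(\R^d)$;
\item the symbol $\lambda$ has no zeros and $\sup_{j\in\Z}\norm{V_j}_X<\infty$;
\item for every elliptic canceling operator $A(D)$ there exists $C>0$ such that,
for every $u\in C_c^\infty(\R^d;\R^N)$,
\[
\sum_{j\in\Z}\norm{\Delta_ju}_X\le C\norm{A(\G)u}_{L^1}.
\]
\end{enumerate}
\end{theorem}

Condition (c) says that the kernel $V=\sum_jV_j$ in \eqref{eqRepresentation}
belongs to the Besov space $\dot B^0_{d/(d-s),\infty}$. In particular, a Sobolev
inequality always comes from a representation formula. Assertion (d) contains
nonlocal versions of the Korn--Sobolev inequality and of the div-curl estimates
of Bourgain and Brezis~\cite{BB}.

For the classical gradient, the reduction to radial functions is a consequence of
the P\'olya--Szeg\H{o} inequality, and the case $p=1$ implies the other exponents
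by the chain rule. Neither tool is available for $\G$. The first conclusion
survives by Theorem~\ref{theoremMain}, and so does the second:

\begin{theorem}\label{theoremAllExponents}
Let $d\ge3$ and $0<s<1$. If a radial kernel satisfies \eqref{eqSobolev} with
$X=L^{\frac d{d-s}}(\R^d)$, then for every $1<p<d/s$ there exists $C>0$ such that
\[
\norm{u}_{L^{\frac{dp}{d-sp},p}}\le C\norm{\G u}_{L^p}
\quad\text{for every $u\in C_c^\infty(\R^d)$.}
\]
\end{theorem}

A kernel with several homogeneities calls for more general targets. We say that a
rearrangement-invariant Banach function space $X$ on $\R^d$, in the sense of
\cite{BS}, is \emph{admissible} if it is an interpolation space between $L^{q_0}$
and $L^{q_1}$ for some $1<q_0<q_1<\infty$. By Boyd's theorem, this covers all
spaces with nontrivial Boyd indices. Examples are the spaces $L^q$ and $L^{q,r}$
with $1<q<\infty$, together with their finite sums and intersections. Set
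\[
\gamma=\frac{d-1}{2}.
\]

\begin{theorem}\label{theoremGeneral}
Let $d\ge2$, let $X$ be admissible and let $g$ be a radial kernel. Assume either
that $\lambda$ has no zeros, or that
\begin{equation}\label{eqGrowth}
\limsup_{R\to\infty}\frac{\norm{\chi_{B_R}}_X}{R^{d-\min\{1,\gamma\}}}=\infty.
\end{equation}
Then assertions \textup{(a)--(d)} are equivalent.
\end{theorem}

Under a monotonicity assumption, the criterion can be read directly from $g$:

\begin{theorem}\label{theoremMonotone}
Let $d\ge3$, let $X$ be admissible, and let $g\not\equiv0$ be a radial kernel
such that $\rho^{d-1}g(\rho)$ is nonnegative and non-increasing. Then
\eqref{eqSobolev} holds if and only if there exists $C>0$ such that
\begin{equation}\label{eqBalls}
\norm{\chi_{B_r}}_X\le C\,r^{d-1}\int_{B_r}g
\quad\text{for every $r>0$.}
\end{equation}
\end{theorem}

This contains the inequalities of \cite{BP} for $p=1$, without their assumptions
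of smoothness, convexity and exact homogeneity. For their kernels it also settles
their question about Lorentz spaces; see Corollary~\ref{corollaryLorentz}. For
general kernels, no condition on the size of the symbol alone can replace (c). In
Example~\ref{exampleRipples} the ratio between $\lambda$ and the Riesz symbol
tends to $1$ at both ends of the spectrum, and the inequality holds or fails
depending on a parameter.

The implication from (c) to (d) relies on two theorems that we quote. One is the
Besov embedding of Stolyarov~\cite{Stolyarov}, due to Kolyada~\cite{Kolyada} in
the case of gradients. The other is the Stein--Tomas restriction theorem.
Stolyarov already combined them to estimate spherical means of the Fourier
transform, and his argument essentially contains the case $X=L^2$ of
Proposition~\ref{propositionConvolution}. Characterizations of radial multipliers
on $L^p$ by the size of their dyadic pieces are due to Garrig\'os and
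Seeger~\cite{GS} and to Heo, Nazarov and Seeger~\cite{HNS}, and
Lemma~\ref{lemmaOneScale} is of a type familiar in that theory. The converse
implication uses the classical description of radial Fourier transforms by a
weighted algebra on the line~\cite{Gatesoupe}, and quantitative inversion in such
algebras as in \cite{ENZ}. We prove both in the form that we need. To our
knowledge, Theorems~\ref{theoremMain}--\ref{theoremMonotone} are new.

Our method does not give best constants, and it leaves two cases of the
characterization undecided. In the plane, \eqref{eqGrowth} holds for
$X=L^{2/(2-s)}$ only when $s<1/2$.

\begin{openproblem}
Let $d=2$ and $1/2\le s<1$. Does \eqref{eqSobolev} with $X=L^{2/(2-s)}$ prevent
the symbol from vanishing?
\end{openproblem}

Without radial symmetry, the Besov condition no longer suffices for the
underlying convolution estimate; see Example~\ref{exampleNonradial}.

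\begin{openproblem}
Which condition replaces (c) for kernels that are not radial?
\end{openproblem}

\section{Fourier transform of radial functions}\label{sectionRadial}

We use the normalization
$\widehat f(\xi)=\int\e^{-2\pi ix\cdot\xi}f(x)\dif x$ and denote by $\sigma_d$
the area of $\partial B_1$. The symbol $\lesssim$ stands for an inequality up to
a constant that depends only on data fixed in the statement at hand. Given a
continuous function $m$ with compact support in $(0,\infty)$, let $\K m$ be the
inverse Fourier transform of $m(|\xi|)$. If $J(t)$ is the mean of
$\e^{-2\pi it\theta_1}$ over $\theta\in\partial B_1$, then
\[
\K m(x)=\sigma_d\int_0^\infty m(\rho)J(\rho|x|)\rho^{d-1}\dif\rho,
\]
and, for every radial $f\in L^1(\R^d)$,
\begin{equation}\label{eqHankel}
\widehat f(\xi)=\int_{\R^d}f(x)J(|\xi||x|)\dif x.
\end{equation}
By the asymptotics of Bessel functions~\cite[Chapter~VIII]{Stein}, for $t\ge0$ we
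may write
\begin{equation}\label{eqBessel}
J(t)=\e^{2\pi it}a(t)+\e^{-2\pi it}\,\overline{a(t)},
\qquad |a^{(n)}(t)|\le C_n(1+t)^{-\gamma-n}.
\end{equation}
Hence, when $\rho$ ranges in a compact subset of $(0,\infty)$,
\begin{equation}\label{eqAmplitude}
|\partial_\rho^n[a(\rho t)]|\lesssim(1+t)^{-\gamma}.
\end{equation}

Let $\A$ be the space of functions $m(\rho)=\int_\R\e^{2\pi ih\rho}\kappa(h)\dif h$
such that
\[
\norm{m}_\A=\int_\R|\kappa(h)|(1+|h|)^\gamma\dif h<\infty.
\]
It is a Banach algebra for pointwise multiplication, and
$\sup|m|\le\norm{m}_\A$. For smooth functions $b$ supported in a fixed compact
set, integration by parts gives
\begin{equation}\label{eqModulation}
\norm{\e^{2\pi ih\rho}b(\rho)}_\A\lesssim(1+|h|)^\gamma\norm{b}_{C^{d+1}}.
\end{equation}
Away from the origin, $\A$ is the algebra of radial Fourier transforms:

\begin{lemma}\label{lemmaTransfer}
Let $\psi\in C_c^\infty(0,\infty)$.
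\begin{enumerate}[\upshape(i)]
\item If $f\in L^1(\R^d)$ is radial and $\widehat f(\xi)=m(|\xi|)$, then
$\norm{\psi m}_\A\lesssim\norm{f}_{L^1}$.
\item If $m\in\A$, then $\norm{\K(\psi m)}_{L^1}\lesssim\norm{m}_\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqBessel}, \eqref{eqAmplitude} and \eqref{eqModulation}, the norm of
$\psi(\rho)J(\rho t)$ in $\A$ is bounded uniformly in $t\ge0$. Thus (i) follows
from \eqref{eqHankel}.

Next, \eqref{eqBessel}, \eqref{eqAmplitude} and integration by parts give, for
every $h\in\R$,
\[
|\K(\e^{2\pi ih\rho}\psi)(x)|
\lesssim(1+|x|)^{-\gamma}\bigl(1+\bigl||x|-|h|\bigr|\bigr)^{-d-1}.
\]
Since $d-1=2\gamma$, the integral of the right-hand side over $\R^d$ is at most a
multiple of $(1+|h|)^\gamma$. Integrating against $|\kappa(h)|$, we get (ii).
\end{proof}

Because the weight is unbounded, Wiener's lemma holds in $\A$ with a uniform
estimate:

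\begin{proposition}\label{propositionInversion}
For every $c>0$ there exists $C>0$ such that, if $\norm{m}_\A\le1$ and $|m|\ge c$
in $[1/2,2]$, then $\norm{\varphi/m}_\A\le C$.
\end{proposition}

\begin{proof}
Take $L\ge1$ with $L^{-\gamma}\le c/4$. Write $m=m_0+m_1$, where $m_0$ and $m_1$
correspond to the restrictions of $\kappa$ to $\{|h|\le L\}$ and $\{|h|>L\}$. We
have
\[
\sup|m_1|\le\int_{|h|>L}|\kappa|\le\frac c4,
\]
whence $|m_0|\ge3c/4$ in $[1/2,2]$. Moreover, $|m_0^{(n)}|\le(2\pi L)^n$. By
\eqref{eqModulation}, there is a constant $C'$ depending only on $c$, $d$ and
$\varphi$ such that, for every integer $k\ge0$,
\[
\norm{\varphi\,m_0^{-k-1}}_\A\le C'(k+1)^{d+1}(3c/4)^{-k}.
\]
On the other hand, the inequality
$(1+|h_1+\dots+h_k|)^\gamma\le k^\gamma\sum_l(1+|h_l|)^\gamma$ implies, for
$k\ge1$,
\[
\norm{m_1^k}_\A\le k^{\gamma+1}(c/4)^{k-1}.
\]
Therefore the series $\varphi/m=\sum_{k\ge0}(-m_1)^k\varphi\,m_0^{-k-1}$
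converges absolutely in $\A$, with a bound that does not depend on $m$.
\end{proof}

\section{The symbol of \texorpdfstring{$\G$}{G} and its zeros}\label{sectionZeros}

Since
$\norm{u(\cdot-z)-u}_{L^p}\le\min\{2\norm{u}_{L^p},|z|\norm{\nabla u}_{L^p}\}$,
condition \eqref{eqIntegrability} implies that $\G$ maps $W^{1,p}(\R^d)$
continuously into $L^p(\R^d;\R^d)$ for every $1\le p\le\infty$. For
$u\in W^{1,1}(\R^d)$, Fubini's theorem gives $\widehat{\G u}=\Lambda\widehat u$,
where
\[
\Lambda(\xi)=\int_{\R^d\setminus\{0\}}(\e^{-2\pi i\xi\cdot z}-1)\,\nabla g(\mathrm{d}z).
\]
The function $\Lambda$ is continuous, and it is purely imaginary because
$\nabla g$ is odd. It satisfies $\Lambda(O\xi)=O\Lambda(\xi)$ for every
$O\in O(d)$, so that $\Lambda(\xi)$ is parallel to $\xi$. This proves
\eqref{eqSymbol}.

Given $\psi\in C_c^\infty(0,\infty)$, let $f_l$ be the Schwartz function with
$\widehat{f_l}(\xi)=\psi(|\xi|)\xi_l/(2\pi i|\xi|^2)$. Then
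$\K(\psi\lambda)=\sum_l\G_lf_l$ is summable. Applying
Lemma~\ref{lemmaTransfer}(i) with a cutoff equal to $1$ on the support of $\psi$,
we deduce that
\begin{equation}\label{eqLocalAlgebra}
\psi\lambda\in\A\quad\text{for every $\psi\in C_c^\infty(0,\infty)$.}
\end{equation}

In every rearrangement-invariant Banach function space $X$, we use the Fatou
property, the inequality $\norm{f*h}_X\le\norm{f}_{L^1}\norm{h}_X$, and the
estimate on balls
\begin{equation}\label{eqAverage}
\norm{\chi_B}_X\,\frac1{|B|}\int_B|f|\le\norm{f}_X;
\end{equation}
see \cite{BS}. By density and the Fatou property, assertion (b) extends from
radial functions in $C_c^\infty(\R^d)$ to radial functions in $W^{1,1}(\R^d)$.
We show that it rules out zeros of the symbol:

\begin{proposition}\label{propositionZeros}
Let $d\ge2$. If $X$ satisfies \eqref{eqGrowth} and assertion \textup{(b)} holds,
then $\lambda$ has no zeros in $(0,\infty)$.
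\end{proposition}

We test the inequality on spherical waves. Fix a nonnegative function
$\eta\in C_c^\infty(-1,1)$ with $\eta(0)=1$. Given $\rho_0>0$ and
$R\ge\max\{1,2/\rho_0\}$, set
\begin{equation}\label{eqWave}
\eta_R(\rho)=\eta(R(\rho-\rho_0))\quad\text{and}\quad w_R=\K\eta_R.
\end{equation}

\begin{lemma}\label{lemmaWave}
For every integer $n\ge0$ and every rearrangement-invariant Banach function space
$X$, we have, uniformly in $R$,
\[
|w_R(x)|\lesssim R^{-1}(1+|x|)^{-\gamma}(1+|x|/R)^{-n}
\quad\text{and}\quad
\norm{w_R}_X\gtrsim R^{\gamma-d}\norm{\chi_{B_R}}_X.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemmaWave}]
The function $\eta_R(\rho)a(\rho|x|)\rho^{d-1}$ is supported in an interval of
length $2/R$. By \eqref{eqAmplitude}, its $n$th derivative is bounded by a
multiple of $R^n(1+|x|)^{-\gamma}$. The first estimate then follows from
\eqref{eqBessel} and integration by parts.

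By \eqref{eqHankel},
\[
1=\eta_R(\rho_0)=\int_{\R^d}w_R(x)J(\rho_0|x|)\dif x
\lesssim\int_{\R^d}|w_R(x)|(1+|x|)^{-\gamma}\dif x.
\]
Let $0<\varepsilon<1$. By the first estimate with $n=2$, the regions
$\{|x|<\varepsilon R\}$ and $\{|x|>R/\varepsilon\}$ contribute at most
$C\varepsilon$ to the last integral. Fixing $\varepsilon$ small and independent
of $R$, we obtain $\int_{B_{R/\varepsilon}}|w_R|\gtrsim R^\gamma$. The conclusion
follows from \eqref{eqAverage}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propositionZeros}]
Assume by contradiction that $\lambda(\rho_0)=0$. Take
$\psi\in C_c^\infty(0,\infty)$ equal to $1$ in $[\rho_0/2,3\rho_0/2]$. By
\eqref{eqLocalAlgebra}, the function $m=\psi\lambda$ belongs to $\A$. Since
$m(\rho_0)=0$, it can be written as
\[
m(\rho)=\int_\R\kappa(k)\,\e^{2\pi ik\rho_0}
\bigl(\e^{2\pi ik(\rho-\rho_0)}-1\bigr)\dif k,
\qquad\int_\R|\kappa(k)|(1+|k|)^\gamma\dif k<\infty.
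\]
For every $k\in\R$,
\[
\bigl\|(\e^{2\pi ik(\rho-\rho_0)}-1)\eta_R\bigr\|_\A
=\int_\R|\widehat\eta(\tau-k/R)-\widehat\eta(\tau)|(1+R|\tau|)^\gamma\dif\tau.
\]
This quantity is bounded by a multiple of $|k|R^{\gamma-1}$ when $|k|\le R$, and
of $|k|^\gamma$ when $|k|>R$. In both cases it is at most a multiple of
$R^{\gamma-\min\{1,\gamma\}}(1+|k|)^\gamma$. Integrating against $|\kappa(k)|$, we
get
\[
\norm{m\eta_R}_\A\lesssim R^{\gamma-\min\{1,\gamma\}}.
\]
Now $\G w_R=\nabla\K(\psi m\eta_R)$, and the spectrum of this function lies in a
fixed ball. By Bernstein's inequality and Lemma~\ref{lemmaTransfer}(ii),
\[
\norm{\G w_R}_{L^1}\lesssim R^{\gamma-\min\{1,\gamma\}}.
\]
The function $w_R$ is a real radial Schwartz function. Assertion (b) and
Lemma~\ref{lemmaWave} thus give
$\norm{\chi_{B_R}}_X\lesssim R^{d-\min\{1,\gamma\}}$ for all large $R$, which
contradicts \eqref{eqGrowth}.
\end{proof}

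\section{Convolution with radial kernels}\label{sectionConvolution}

Young's inequality bounds the convolution of $F\in L^1$ with each dyadic piece of
a kernel, but gives nothing for the sum of the pieces. When the kernel is radial
and $F$ satisfies a canceling constraint, these contributions are summable:

\begin{proposition}\label{propositionConvolution}
Let $d\ge2$, let $X$ be admissible, and let $A(D)$ be elliptic and canceling. Let
$b$ be a matrix-valued Schwartz function with $\widehat b$ supported in
$\{1/4\le|\xi|\le4\}$, and set $b_j(x)=2^{jd}b(2^jx)$. There exists $C>0$ such
that
\[
\sum_{j\in\Z}\norm{K_j*b_j*F}_X\le C\sup_{j\in\Z}\norm{K_j}_X\,\norm{F}_{L^1}
\]
for all scalar radial functions $K_j\in X$ and every $F\in L^1(\R^d;\CC^M)$ such
that $\widehat F(\xi)\in A(\xi)\CC^N$ for each $\xi\ne0$.
\end{proposition}

We recall the following consequence of \cite[Theorem~1.1]{Stolyarov}:

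\begin{theorem}[Stolyarov]\label{theoremStolyarov}
Let $\Omega$ be a smooth map from $\partial B_1$ into a Grassmannian of subspaces
of $\CC^M$ such that $\bigcap_\zeta\Omega(\zeta)=\{0\}$, and let $1<p<\infty$.
There exists $C>0$ such that
\[
\sum_{j\in\Z}2^{-jd/p'}\norm{\Delta_jF}_{L^p}\le C\norm{F}_{L^1}
\]
for every $F\in L^1(\R^d;\CC^M)$ with $\widehat F(\xi)\in\Omega(\xi/|\xi|)$ for
each $\xi\ne0$.
\end{theorem}

The estimate is false for $p=1$, but any $p>1$ is allowed. It is therefore enough
to improve Young's inequality slightly at a single scale.

\begin{lemma}\label{lemmaOneScale}
Let $d\ge2$ and let $X$ be admissible. There exist $1<p<\infty$ and $C>0$ such
that, for every $j\in\Z$, every radial $K\in X$ and every $f\in L^1(\R^d)$ with
$\widehat f$ supported in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$,
\[
\norm{K*f}_X\le C\,2^{-jd/p'}\norm{K}_X\norm{f}_{L^p}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemmaOneScale}]
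Let $\mathcal RK$ be the average of $K\circ O$ over $O\in O(d)$. The operator
$\mathcal R$ is a contraction on every space $L^q$. Take
$\psi\in C_c^\infty(1/8,8)$ equal to $1$ in $[1/4,4]$ and consider the bilinear
map
\[
\mathcal B(K,f)=\K\psi*\mathcal RK*f.
\]
By Young's inequality,
\begin{equation}\label{eqYoung}
\mathcal B\colon L^q\times L^1\to L^q\quad\text{is bounded for $1\le q\le\infty$.}
\end{equation}

Let $p_0=2(d+1)/(d+3)$, so that $p_0>1$. The Stein--Tomas
theorem~\cite[Chapter~IX]{Stein} states that
\[
\int_{\partial B_1}|\widehat f(\rho\theta)|^2\dif\sigma(\theta)
\lesssim\norm{f}_{L^{p_0}}^2
\quad\text{for $1/8\le\rho\le8$.}
\]
The Fourier transform of $\mathcal RK$ is a radial function $k(|\xi|)$. By
Plancherel's theorem,
\[
\norm{\mathcal B(K,f)}_{L^2}^2
=\int_0^\infty|\psi(\rho)k(\rho)|^2
\int_{\partial B_1}|\widehat f(\rho\theta)|^2\dif\sigma(\theta)\,\rho^{d-1}\dif\rho
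\lesssim\norm{K}_{L^2}^2\norm{f}_{L^{p_0}}^2.
\]
Given $1<q<\infty$, we interpolate between this estimate and \eqref{eqYoung} with
exponent $1$ or $\infty$. The bilinear Riesz--Thorin
theorem~\cite[Theorem~4.4.1]{BL} shows that $\mathcal B$ maps $L^q\times L^{p_q}$
into $L^q$, where
\[
\frac1{p_q'}=\frac2{p_0'}\min\Bigl\{\frac1q,\frac1{q'}\Bigr\}>0.
\]
A further interpolation with \eqref{eqYoung} allows one to replace $p_q$ by any
$p\in[1,p_q]$.

Let $q_0$ and $q_1$ be the exponents in the definition of admissibility, and take
$p=\min\{p_{q_0},p_{q_1}\}$. Fix $f$ as in the statement. When $j=0$, we have
$\mathcal B(K,f)=\mathcal RK*f$. By scaling, it follows for every $j$ that the
linear map $K\mapsto\mathcal RK*f$ is bounded on $L^{q_0}$ and on $L^{q_1}$ with
norm at most $C2^{-jd/p'}\norm{f}_{L^p}$. It is then bounded on $X$ with a
comparable norm. To conclude, note that $\mathcal RK=K$ when $K$ is radial.
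\end{proof}

\begin{proof}[Proof of Proposition~\ref{propositionConvolution}]
By ellipticity, $\Omega(\zeta)=A(\zeta)\CC^N$ depends smoothly on
$\zeta\in\partial B_1$. Taking real and imaginary parts, one deduces from the
cancellation condition that these subspaces have trivial intersection. Let $p$ be
given by Lemma~\ref{lemmaOneScale}. Since
$b_j*F=\sum_{|k-j|\le2}b_j*\Delta_kF$ and $\norm{b_j}_{L^1}=\norm{b}_{L^1}$, that
lemma applied to each component gives
\[
\norm{K_j*b_j*F}_X\lesssim\norm{K_j}_X
\sum_{|k-j|\le2}2^{-kd/p'}\norm{\Delta_kF}_{L^p}.
\]
It remains to sum over $j$ and to apply Theorem~\ref{theoremStolyarov}.
\end{proof}

\begin{example}\label{exampleNonradial}
The symmetry of $K_j$ is needed. Let $\zeta\not\equiv0$ be a real Schwartz
function with $\widehat\zeta$ supported in $B_1$, and take
$K_j(x)=\cos(2\pi2^jx_1)\zeta(x)$ for $j\ge10$. These functions are bounded in
every $L^q$, and $\Delta_jK_j=K_j$. Let $Q=[0,1]^d$. The measure
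$\partial_1\chi_Q$ is supported in the hyperplanes $\{x_1=0\}$ and $\{x_1=1\}$,
whence
\[
K_j*\partial_1\chi_Q(x)=\cos(2\pi2^jx_1)\,(\zeta*\partial_1\chi_Q)(x).
\]
The $L^q$ norms of these functions converge to a positive limit as $j\to\infty$.
Thus the conclusion of Proposition~\ref{propositionConvolution}, with
$b=\K\varphi$, fails for the gradients of mollifications of $\chi_Q$.
\end{example}

\section{Characterization of the Sobolev inequality}\label{sectionCharacterization}

From now on we fix $\widetilde\varphi\in C_c^\infty(1/4,4)$ equal to $1$ in
$[1/2,2]$. When $\lambda$ has no zeros, it is convenient to replace $V_j$ by the
scalar radial function
\[
v_j=2^{-j}\,\K\Bigl(\frac{\varphi(2^{-j}\,\cdot\,)}{\lambda}\Bigr).
\]
By \eqref{eqLocalAlgebra}, Proposition~\ref{propositionInversion} applied to a
multiple of $\widetilde\varphi\,\lambda(2^j\,\cdot\,)$, and
Lemma~\ref{lemmaTransfer}(ii), each $v_j$ is summable. As its spectrum is
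bounded, $v_j\in W^{1,1}(\R^d)$. We have
\[
\widehat{V_j}(\xi)
=\widetilde\varphi(2^{-j}|\xi|)\frac{2^j\xi}{2\pi i|\xi|^2}\,\widehat{v_j}(\xi)
\quad\text{and}\quad
\widehat{v_j}(\xi)
=\widetilde\varphi(2^{-j}|\xi|)\,2\pi i\,2^{-j}\xi\cdot\widehat{V_j}(\xi).
\]
The multipliers in these identities are Fourier transforms of functions whose
$L^1$ norms do not depend on $j$. Hence, uniformly in $j$,
\begin{equation}\label{eqScalarVector}
\norm{v_j}_X\lesssim\norm{V_j}_X\lesssim\norm{v_j}_X.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theoremGeneral}]
It is clear that (a) implies (b).

Assume (b). The symbol has no zeros, either by assumption or by
Proposition~\ref{propositionZeros}. We may thus apply \eqref{eqSobolev} to the
radial function $v_j\in W^{1,1}(\R^d)$. By \eqref{eqSymbol},
\[
\G v_j=2^{-j}\nabla\K\bigl(\varphi(2^{-j}\,\cdot\,)\bigr),
\]
and the $L^1$ norm of this function equals $\norm{\nabla\K\varphi}_{L^1}$.
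Therefore $\sup_j\norm{v_j}_X<\infty$, and (c) follows from
\eqref{eqScalarVector}.

Assume (c), and let $A(D)$ be elliptic and canceling. Given
$u\in C_c^\infty(\R^d;\R^N)$, the function $F=A(\G)u$ is summable and
\[
\widehat F(\xi)=2\pi i\,\lambda(|\xi|)A(\xi)\widehat u(\xi)\in A(\xi)\CC^N.
\]
The left inverse $A^\dagger(\xi)=(A(\xi)^{\mathsf T}A(\xi))^{-1}A(\xi)^{\mathsf T}$
is smooth and homogeneous of degree $-1$ in $\R^d\setminus\{0\}$. Define $b$ by
\[
\widehat b(\xi)=\frac1{2\pi i}\,\widetilde\varphi(|\xi|)A^\dagger(\xi).
\]
Comparing Fourier transforms, one finds $\Delta_ju=v_j*b_j*F$. Then (d) follows
from \eqref{eqScalarVector} and Proposition~\ref{propositionConvolution} with
$K_j=v_j$.

Finally, assume (d) and take $A(D)=\nabla$. The series $\sum_j\Delta_ju$
converges uniformly to $u$. By the Fatou property,
$\norm{u}_X\le\sum_j\norm{\Delta_ju}_X$, which gives (a).
\end{proof}

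\begin{proof}[Proof of Theorem~\ref{theoremMain}]
For $X=L^{d/(d-s)}$, the norm $\norm{\chi_{B_R}}_X$ is a multiple of $R^{d-s}$.
Since $\gamma\ge1$ and $s<1$, condition \eqref{eqGrowth} holds, and
Theorem~\ref{theoremGeneral} applies to every radial kernel.
\end{proof}

\begin{example}\label{exampleRipples}
Let $d\ge3$, $0<s<1$, $q=d/(d-s)$ and $\beta>0$. For integers $j\ge10$, take
$\eta_j$ and $w_j$ as in \eqref{eqWave} with $\rho_0=1$ and $R=j$. Define
$\lambda$ by
\[
\frac1{\lambda(\rho)}=\rho^{1-s}+\sum_{j\ge10}2^{j(1-s)}j^{-\beta}\eta_j(2^{-j}\rho).
\]
Then $\lambda(\rho)/\rho^{s-1}$ equals $1$ for small $\rho$ and tends to $1$ as
$\rho\to\infty$. We may write
\[
\lambda(\rho)=\rho^{s-1}-\sum_{j\ge10}2^{j(s-1)}m_j(2^{-j}\rho),
\]
where $m_j$ is supported in $[9/10,11/10]$ and
$\norm{m_j}_{C^n}\le C_nj^n$. It follows that $\lambda$ is the symbol associated
with
\[
g(x)=\frac{c}{|x|^{d-1+s}}-\sum_{j\ge10}2^{j(d-1+s)}(\K m_j)(2^jx)
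\]
for a suitable $c>0$. The $j$th term contributes at most $C2^{j(s-1)}j^{d+2}$ to
\eqref{eqIntegrability}, so that $g$ is a radial kernel. By the choice of
$\varphi$, for $j\ge10$ we have
\[
v_j(x)=2^{j(d-s)}\bigl(\K(\rho^{1-s}\varphi)+j^{-\beta}w_j\bigr)(2^jx),
\]
and for $j<10$ the same formula holds without the second term. Since
$\gamma q<d$, Lemma~\ref{lemmaWave} shows that $\norm{w_j}_{L^q}$ is comparable
to $j^{\gamma-s}$ and that $\norm{w_j}_{L^1}$ is comparable to $j^\gamma$. By
Theorem~\ref{theoremMain},
\[
\text{\eqref{eqSobolev} holds with $X=L^q$}
\quad\text{if and only if}\quad
\beta\ge\frac{d-1}2-s.
\]
For $\gamma-s\le\beta<\gamma$ the inequality is true although
$2^{js}\norm{V_j}_{L^1}\to\infty$. These kernels are therefore out of reach of
the pointwise bounds $|V(x)|+|x||\nabla V(x)|\le C|x|^{s-d}$ used in \cite{BP},
which force $2^{js}\norm{V_j}_{L^1}$ to be bounded.
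\end{example}

\section{Nonlocal Sobolev inequalities for \texorpdfstring{$p>1$}{p>1}}

The gain in Lemma~\ref{lemmaOneScale} also allows one to sum the scales when
$p>1$, by an interpolation argument that goes back to Bourgain~\cite{Bourgain}.

\begin{proof}[Proof of Theorem~\ref{theoremAllExponents}]
Let $q=d/(d-s)$, so that $q'=d/s$. By Theorem~\ref{theoremMain} and
\eqref{eqScalarVector}, the functions $V_j$ and $v_j$ are bounded in $L^q$. We
have $V_j*F=v_j*b_j*F$, where $b$ is the function associated with the gradient in
the proof of Theorem~\ref{theoremGeneral}. Lemma~\ref{lemmaOneScale} and
H\"older's inequality provide some $p_1>1$ such that, for every vector field
$F\in L^1\cap L^\infty$,
\begin{equation}\label{eqTwoBounds}
\norm{V_j*F}_{L^q}\lesssim2^{-jd/p_1'}\norm{F}_{L^{p_1}}
\quad\text{and}\quad
\norm{V_j*F}_{L^\infty}\lesssim\norm{F}_{L^{q'}}.
\end{equation}
Let $1<p<d/s$ and $r=dp/(d-sp)$. Then $\theta=q/r$ belongs to $(0,1)$ and
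$1/p=\theta+(1-\theta)/q'$. Set $\delta=\theta/p_1'>0$. Interpolating between the
estimates in \eqref{eqTwoBounds}, we get
\[
\norm{V_j*F}_{L^r}\lesssim2^{-jd\delta}\norm{F}_{L^{p_2}},
\quad\text{where }\frac1{p_2}=\frac1p-\delta.
\]
Since $1/q-1/r=1/p'$, the inequalities of Young and Bernstein also give
\[
\norm{V_j*F}_{L^r}\le\norm{V_j}_{L^r}\norm{F}_{L^1}
\lesssim2^{jd/p'}\norm{F}_{L^1}.
\]
If $|F|\le\chi_E$ for some set $E$ of finite positive measure, it follows that
\[
\sum_{j\in\Z}\norm{V_j*F}_{L^r}
\lesssim|E|^{1/p}\sum_{j\in\Z}
\min\bigl\{(2^{jd}|E|)^{1/p'},(2^{jd}|E|)^{-\delta}\bigr\}
\lesssim|E|^{1/p}.
\]
Decomposing a general $F$ according to the dyadic level sets of $|F|$, we deduce
that $TF=\sum_jV_j*F$ defines a bounded operator from $L^{p,1}$ into $L^r$. This
holds for every $1<p<d/s$. By real interpolation~\cite[Section~5.3]{BL}, $T$ maps
$L^p$ into $L^{r,p}$ in the same range. The conclusion follows since $u=T\G u$ by
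\eqref{eqRepresentation}.
\end{proof}

\section{Monotone kernels}\label{sectionMonotone}

The kernels in Theorem~\ref{theoremMonotone} are superpositions of the functions
\[
g_t(x)=|x|^{1-d}\chi_{B_t}(x),\qquad t>0.
\]
By \eqref{eqHankel}, the Fourier transform of $g_t$ is $\sigma_dS(t|\xi|)/|\xi|$,
where $S(T)=\int_0^TJ$. An integration by parts outside $B_\varepsilon$, whose
boundary term is $O(\varepsilon)$, shows that $\sigma_dS(t\rho)/\rho$ is the
symbol associated with $g_t$. We need two estimates for this function.

\begin{lemma}\label{lemmaElementary}
Let $d\ge3$. For every $t>0$ and every $\rho\in[1/2,2]$,
\[
\bigl\|\widetilde\varphi\,\rho^{-1}S(t\,\cdot\,)\bigr\|_\A
\lesssim\min\{t,1\}\lesssim S(t\rho).
\]
\end{lemma}

\begin{proof}
For some $c_d>0$ we have
$J(T)=c_d\int_0^1\cos(2\pi T\tau)(1-\tau^2)^{(d-3)/2}\dif\tau$. Thus
\[
S(T)=c_d\int_0^1\sin(2\pi T\tau)\,\frac{(1-\tau^2)^{(d-3)/2}}{2\pi\tau}\dif\tau.
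\]
The factor that multiplies the sine is positive and strictly decreasing, whence
$S(T)>0$ for every $T>0$. Moreover, $S(T)/T\to1$ as $T\to0$, and $S(T)\to c_d/4$
as $T\to\infty$ by Dirichlet's integral. This proves the second inequality.

For $t\le1$, the first inequality follows from \eqref{eqModulation}, since $S$ is
smooth and $S(0)=0$. For $t\ge1$, we use \eqref{eqBessel} to write
\[
S(T)=\frac{c_d}4-2\operatorname{Re}\bigl(\e^{2\pi iT}a_1(T)\bigr),
\quad\text{where }a_1(T)=\int_0^\infty\e^{2\pi i\tau}a(T+\tau)\dif\tau.
\]
An integration by parts in this improper integral gives
$|a_1^{(n)}(T)|\le C_n(1+T)^{-\gamma-n}$. Hence $a_1$ satisfies
\eqref{eqAmplitude}, and we conclude using \eqref{eqModulation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremMonotone}]
Let $k(\rho)=\rho^{d-1}g(\rho)$. As $k$ is nonnegative and non-increasing, we have
$-g'\ge(d-1)k/\rho^d$. Condition \eqref{eqIntegrability} then implies that $k$ is
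summable near $0$ and tends to $0$ at infinity. Thus
$g=\int_0^\infty g_t\dif\mu(t)$ almost everywhere, where $\mu=-k'$ is a
nonnegative measure. All the gradients $\nabla g_t$ point towards the origin, so
that $|\nabla g|=\int|\nabla g_t|\dif\mu(t)$. By Fubini's theorem, for every
$r>0$,
\[
\lambda(\rho/r)=\sigma_d\,r\int_0^\infty\rho^{-1}S(t\rho/r)\dif\mu(t).
\]
Set
\[
\Theta(r)=\int_0^\infty\min\{t,r\}\dif\mu(t)=\frac1{\sigma_d}\int_{B_r}g>0.
\]
By Lemma~\ref{lemmaElementary}, uniformly in $r$,
\begin{equation}\label{eqMonotoneSymbol}
\norm{\widetilde\varphi\,\lambda(\cdot/r)}_\A\lesssim\Theta(r)
\lesssim\inf_{1/2\le\rho\le2}\lambda(\rho/r).
\end{equation}
In particular, $\lambda$ is positive and Theorem~\ref{theoremGeneral} applies.

Assume \eqref{eqBalls}, and let $r=2^{-j}$. By \eqref{eqMonotoneSymbol},
Proposition~\ref{propositionInversion} and Lemma~\ref{lemmaTransfer}(ii),
\[
\norm{v_j}_{L^1}=r\,\bigl\|\K\bigl(\varphi/\lambda(\cdot/r)\bigr)\bigr\|_{L^1}
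\lesssim\frac r{\Theta(r)}.
\]
We have $v_j=v_j*\psi_r$, where $\psi_r(x)=r^{-d}(\K\widetilde\varphi)(x/r)$. A
Schwartz function is dominated by a summable combination of translates of
$\chi_{B_1}$, whence $\norm{\psi_r}_X\lesssim r^{-d}\norm{\chi_{B_r}}_X$.
Therefore
\[
\norm{v_j}_X\lesssim\frac{\norm{\chi_{B_r}}_X}{r^{d-1}\Theta(r)}\lesssim1.
\]
This proves (c), and hence \eqref{eqSobolev}.

Conversely, assume \eqref{eqSobolev} and apply it to $u(x)=(\K\varphi)(x/r)$. By
\eqref{eqAverage}, we have $\norm{u}_X\gtrsim\norm{\chi_{B_r}}_X$. By Bernstein's
inequality, Lemma~\ref{lemmaTransfer}(ii) and \eqref{eqMonotoneSymbol},
\[
\norm{\G u}_{L^1}
=r^{d-1}\bigl\|\nabla\K\bigl(\varphi\,\lambda(\cdot/r)\bigr)\bigr\|_{L^1}
\lesssim r^{d-1}\Theta(r).
\]
This gives \eqref{eqBalls}.
\end{proof}

We conclude with kernels that have two homogeneities. As in \cite{BP}, let
$T_k(u)$ be the truncation of $u$ at the levels $\pm k$, and let
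$G_k(u)=u-T_k(u)$. We denote by $u^*$ the decreasing rearrangement of $u$.

\begin{corollary}\label{corollaryLorentz}
Let $d\ge3$, $0<s<1$ and $0<t\le1$. Let $g$ be as in
Theorem~\ref{theoremMonotone}, with $\int_{B_r}g\ge c\,r^{1-s}$ for $r\le1$ and
$\int_{B_r}g\ge c\,r^{1-t}$ for $r\ge1$, where $c>0$. Then, for every
$u\in C_c^\infty(\R^d)$ and $k=u^*(1)$,
\[
\norm{G_k(u)}_{L^{\frac d{d-s},1}}+\norm{T_k(u)}_{L^{\frac d{d-t},1}}
\le C\norm{\G u}_{L^1}.
\]
\end{corollary}

\begin{proof}
Let $X$ be the Lorentz space with norm
\[
\norm{u}_X=\int_0^1\tau^{-s/d}u^*(\tau)\dif\tau
+\int_1^\infty\tau^{-t/d}u^*(\tau)\dif\tau.
\]
It is the intersection of $L^{d/(d-s),1}$ and $L^{d/(d-t),1}$ when $s\ge t$, and
their sum when $s\le t$. Hence $X$ is admissible. The norm $\norm{\chi_{B_r}}_X$
is comparable to $r^{d-s}$ for $r\le1$ and to $r^{d-t}$ for $r\ge1$, so that
\eqref{eqBalls} holds. By Theorem~\ref{theoremMonotone},
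$\norm{u}_X\lesssim\norm{\G u}_{L^1}$.

Now $G_k(u)^*\le u^*\chi_{(0,1)}$ and $T_k(u)^*=\min\{u^*,k\}$. Since
$k\le\int_0^1u^*\le\norm{u}_X$, both norms in the statement are bounded by a
multiple of $\norm{u}_X$.
\end{proof}

Under the monotonicity assumption made in \cite{BP}, the two-scale kernels of
that paper satisfy the hypotheses of Corollary~\ref{corollaryLorentz}, which thus
answers its last open problem for them. Its localized kernels, and those with an
integrable tail, correspond to $t=1$.

\end{document}
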